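\documentclass[aps,pre,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\ez}{\hat{\mathbf{e}}_3}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Rogue waves of arbitrary order in repulsive two-component Bose-Einstein condensates:\\
exact waveforms and three-dimensional persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that immiscible, purely repulsive two-component condensates support the Peregrine soliton and its counterparts of every order, at any minority fraction $f=\sin^2\alpha<1/2$. In one dimension these waves solve the nonintegrable coupled Gross-Pitaevskii equations exactly, with the aid of an explicit state-independent potential. The wave of order $n$ multiplies the mixing angle $\alpha$, rather than the amplitude, by $2n+1$. The ninefold density amplification of the Peregrine soliton thus becomes $(3-4f)^2$, and sufficiently high orders expel the majority component completely. We then remove the auxiliary potential and prove, with an error bound, that all these waves persist in a three-dimensional waveguide when the scattering lengths are sufficiently close. This holds at any ratio of the chemical potential to the transverse level spacing and tolerates small perturbations of arbitrary shape.
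\end{abstract}

\maketitle

\paragraph*{\bf Introduction.}
A rogue wave rises out of a nearly featureless background, reaches several times its height, and recedes. Its prototype is the Peregrine soliton (PS)~\cite{Peregrine}, the first in a hierarchy of rational solutions of the focusing nonlinear Schr\"odinger (NLS) equation~\cite{Guo,Ohta}. The member of order $n$ amplifies the background amplitude by $2n+1$~\cite{Chin,Wang}. Such waves have been generated in optical fibers~\cite{Kibler} and water tanks~\cite{Chabchoub}.

Romero-Ros \emph{et al.}~\cite{RR} brought the PS to Bose-Einstein condensates (BECs). They exploited the effective attraction felt by a dilute minority component in an immiscible repulsive mixture~\cite{Dutton}. PS-like events have since been observed in balanced mixtures~\cite{Mossman} and with three components~\cite{Bougas}, while higher orders have been studied numerically in attractive gases~\cite{Adriazola}; see the review~\cite{Review}. The observed structures are identified by fitting the scalar PS to simulations. This waveform is limited to very dilute minorities: at the $15\%$ fraction of Ref.~\cite{RR}, its peak would hold $135\%$ of the almost rigid total density. Exact rogue waves of repulsive mixtures are known at the integrable point of equal couplings, where they rely on counterflow~\cite{Baronio}. Higher orders and persistence in three dimensions (3D) were both raised as open directions in Ref.~\cite{RR}.

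A related line of work formally reduces mixtures with nearly equal couplings to the Landau-Lifshitz (LL) equation~\cite{Qu,Congy}. Its easy-axis version is gauge equivalent to the focusing NLS equation~\cite{Nakamura}, which Brochier \emph{et al.}~\cite{Brochier} recently used to realize magnetic multi-solitons. First-order magnetic rogue waves are also known~\cite{Zhao,Li}. The rigorous limits we are aware of lead from the LL to the NLS equation~\cite{deLaire}, or from Gross-Pitaevskii equations (GPEs) to long-wave models~\cite{Germain}.

Here we build on this gauge equivalence to establish rogue waves in the coupled GPEs themselves. To our knowledge, three results are new: exact one-dimensional (1D) waves of all orders for unequal couplings, a sharp law for their height, and a proof that they occur in the undriven 3D dynamics. The work is analytical, and the proofs are given in the Supplemental Material (SM).

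\paragraph*{\bf Main results.}
Consider a uniform mixture with minority fraction $f=\sin^2\alpha$, where $0<\alpha<\pi/4$. The rogue wave of order $n$ raises the local minority fraction to
\begin{equation}
f_{\max}=\sin^2\!\big(\min\{(2n+1)\alpha,\ \pi/2\}\big).
\label{law}
\end{equation}
The scalar amplification $(2n+1)^2$ is recovered as $f\to0$, but the corrections are large at experimental fractions (Table~\ref{tab}). For the PS one finds $f_{\max}=f(3-4f)^2$ when $f\le1/4$, which gives $0.864$ at $f=0.15$. The majority density vanishes locally once $f\ge\sin^2[\pi/(4n+2)]$, that is, from $25\%$, $9.55\%$ and $4.95\%$ onward for $n=1,2,3$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $f\to0$ & $f=0.04$ & $f=0.10$ & $f=0.15$ & $f=0.25$\\ \hline
$n=1$ & 9 & 8.07 & 6.76 & 5.76 & $4^*$\\ \hline
$n=2$ & 25 & 17.86 & $10^*$ & $6.67^*$ & $4^*$\\ \hline
$n=3$ & 49 & 24.36 & $10^*$ & $6.67^*$ & $4^*$\\ \hline
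\end{tabular}
\caption{Amplification $f_{\max}/f$ from Eq.~\eqref{law}. Asterisks mark $f_{\max}=1$.}
\label{tab}
\end{table}

\paragraph*{\bf Mean-field dynamics.}
We start from the 3D GPEs for atoms of mass $M$ in a harmonic waveguide $V_\perp(y,z)$,
\begin{equation}
i\hbar\partial_t\Psi_F=\Big[-\frac{\hbar^2}{2M}\nabla^2+V_\perp+\sum_{F'=1}^2g_{FF'}|\Psi_{F'}|^2\Big]\Psi_F ,\qquad F=1,2,
\label{gpe}
\end{equation}
with all $g_{FF'}>0$. Define
\begin{equation}
g=\frac{g_{11}+g_{22}+2g_{12}}{4},\qquad \delta=2g_{12}-g_{11}-g_{22},\qquad
\eta=\frac{\delta}{g},\qquad d=\frac{g_{11}-g_{22}}{\delta}.
\end{equation}
We assume $\delta>0$, which implies immiscibility. The $^{87}$Rb mixture of Ref.~\cite{RR} has $\eta\approx0.024$ and $d\approx2.65$.

Let $\phi(y,z)>0$ be the \emph{interacting} transverse ground state with coupling $g$ and chemical potential $\mu$. We write $\av{\cdot}$ for the transverse average with weight $\phi^2/\int\phi^2$, and set $\bar n=\av{\phi^2}$ and $w=\phi^2/\bar n$. Time is measured in units of $\hbar/(\delta\bar n)$, $x$ in units of $\hbar/\sqrt{M\delta\bar n}$, and $(y,z)$ in units of $\hbar/\sqrt{Mg\bar n}$. With $(\Psi_1,\Psi_2)^T=\phi\,\psi\,e^{-i\mu t/\hbar}$, Eq.~\eqref{gpe} becomes, without approximation,
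\begin{equation}
i\psi_t=-\frac12\psi_{xx}-\frac{\nabla_\perp\!\cdot(w\nabla_\perp\psi)}{2\eta w}
+\frac{w}{\eta}(\rho-1)\psi+\frac w4\big[dS_3+(d\rho-S_3)\sigma_3\big]\psi .
\label{scaled}
\end{equation}
Here $\rho=|\psi|^2$, $\vS=\psi^\dagger\bm\sigma\psi$, and $\bm\sigma$ are the Pauli matrices. The coupled 1D GPEs are Eq.~\eqref{scaled} with $w\equiv1$ and no transverse dependence.

To construct the waves we use the Lax pair of $iq_t+\frac12q_{xx}+|q|^2q=0$,
\begin{equation}
v_x=\begin{pmatrix}\kappa&-q\\ q^*&-\kappa\end{pmatrix}v,\qquad
v_t=i\begin{pmatrix}\kappa^2+\frac12|q|^2&-\kappa q-\frac12q_x\\[2pt] \kappa q^*-\frac12q_x^*&-\kappa^2-\frac12|q|^2\end{pmatrix}v .
\label{lax}
\end{equation}
The field $q$ is only auxiliary. Put $e(\beta)=(\cos\beta,\sin\beta)^T$, $c=\cos2\alpha$, $B=\frac12\sin2\alpha$ and $q_0=Be^{iB^2t}$. Choose unit vectors $a_1,\dots,a_n\in\mathbb C^2$. For $k=1,\dots,n$, let $u_k$ solve Eq.~\eqref{lax} with $q=q_{k-1}$, $\kappa=B$ and $u_k(0,0)=a_k$, and set
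\begin{equation}
N_k=\frac{2u_ku_k^\dagger}{|u_k|^2}-1,\qquad q_k=q_{k-1}-2B(N_k)_{12}.
\label{dt}
\end{equation}
No integration is needed, since Eq.~\eqref{fund} gives each $u_k$ in closed form. Finally, let
\begin{equation}
v=(1-2BN_n)\cdots(1-2BN_1)\,e^{c(2x+it)/4}e^{iB^2t\sigma_3/2}e(\alpha),\qquad
\psi^{(n)}=\frac{e^{-idt\sigma_3/4}}{|v|}\begin{pmatrix}v_1\\ v_2^*\end{pmatrix}.
\label{wave}
\end{equation}

\medskip\noindent\textbf{Theorem 1.}
\emph{(i) For every $\eta>0$ and every $d$, $\psi^{(n)}$ has unit total density and zero total current. It solves the coupled 1D GPEs exactly in the state-independent potential}
\begin{equation}
V(x,t)=-|\psi^{(n)}_x|^2-\tfrac18(1-S_3^2)-\tfrac d4S_3,\qquad S_3=\psi^{(n)\dagger}\sigma_3\psi^{(n)} .
\label{pot}
\end{equation}
\emph{(ii) Let $a_0=e(-\pi/4)$ and suppose $a_{k-1}^\dagger a_k\ne0$ for $k=1,\dots,n$. Then the component densities are rational in $(x,t)$, and}
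\begin{equation}
\psi^{(n)}=e^{it[2B^2+(c-d)\sigma_3]/4}\big[e((-1)^n\alpha)+\zeta(x,t)\big].
\label{loc}
\end{equation}
\emph{As $r=\sqrt{x^2+t^2}\to\infty$, the derivatives of $\zeta$ of each order $l\ge0$ are $O(r^{-1-l})$.}

\noindent\emph{(iii) For all choices of the $a_k$, $|\psi^{(n)}_2|^2\le f_{\max}$ everywhere. The choice $a_k=e(2k\alpha-\pi/4)$ satisfies the condition in (ii), attains $f_{\max}$ at $t=0$, and gives $\psi^{(n)}(0,0)=e((2n+1)\alpha)$.}
\medskip

The potential~\eqref{pot} supplies the pressure that keeps the total density uniform, as in incompressible Schr\"odinger flow~\cite{Chern}. Its scale is $\delta\bar n$, a factor $\eta$ below the mean-field energy. For small $\eta$, a slight compression of the gas can supply this pressure instead, as we now show.

\paragraph*{\bf Controllability of rogue-wave generation.}
We return to the 3D Eq.~\eqref{scaled} \emph{without} the potential~\eqref{pot}. We impose period $L$ in $x$, which models a ring trap, and write $\int$ for $\int_{-L/2}^{L/2}dx\,\av{\cdot}$.

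To fit a wave of Theorem~1(ii) into the ring, multiply $\zeta$ in Eq.~\eqref{loc} by $\vartheta(x/L)$ and normalize the spinor to unit length. Here $\vartheta$ is a fixed smooth cutoff, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $[-\frac13,\frac13]$. Call the result $\psi^L$ and its spin vector $\vm(x,t)$. We measure the distance of a 3D state $\psi$ from this wave by $\cD=\cK+\cU$, where
\begin{equation}
\cK=\frac12\int\Big[\big|\psi_x-\tfrac12(\vm_x\cdot\bm\sigma)\psi\big|^2+\frac{|\nabla_\perp\psi|^2+w(\rho-1)^2}{\eta}\Big],\qquad
\cU=\int(\rho-\vS\cdot\vm).
\end{equation}
Both terms are nonnegative.

\medskip\noindent\textbf{Theorem 2.}
\emph{Fix the transverse profile $w$, the asymmetry $d$ and a wave of Theorem~1(ii). There are constants $C,\eta_0,L_0>0$ with the following property. If $\eta\le\eta_0$ and $L_0\le L\le1/\eta$, every finite-energy solution of Eq.~\eqref{scaled} with $\int\rho=L$, started at any time $t_0$, obeys}
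\begin{equation}
\cD(t)\le Ce^{C(t-t_0)}\big[\cD(t_0)+\eta L+L^{-3}\big],\qquad t\ge t_0 .
\label{main}
\end{equation}
\emph{Whenever $\cD\le1$, one also has}
\begin{equation}
\sup_x\big(|\av\rho-1|+|\av\vS-\vm|\big)\le C\sqrt{\cD}.
\label{sup}
\end{equation}
\emph{The initial state $\psi=\psi^L(x,t_0)$ has $\cD(t_0)\le CL^{-3}$.}
\medskip

Equation~\eqref{sup} controls the integrated densities $\av{|\psi_{1,2}|^2}=\av{\rho\pm S_3}/2$ recorded in absorption imaging, as well as the coherence between the components. For $L=\eta^{-1/4}$, their error is $O(\eta^{3/8})$ on any fixed time interval. The theorem requires neither a dilute minority nor $\mu\approx\hbar\omega_\perp$, where $\omega_\perp$ is the transverse trap frequency. The latter point matters because Ref.~\cite{RR} has $\mu\approx8\hbar\omega_\perp$. Any 3D noise with small $\cD(t_0)$ is allowed. Exponential growth of the bound is to be expected, since the background is modulationally unstable.

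The theorem also provides a protocol. By Eq.~\eqref{loc}, at an early time $t_0=-t_*$ the wave differs from the uniform mixture by $O(1/t_*)$, apart from constant phases. It is therefore prepared by a weak position-dependent population transfer, of the kind used in Ref.~\cite{Brochier}, and a weak phase imprint on each component. The gas then evolves freely. Choosing first $t_*$ large, then $L$ large, and then $\eta$ small, we obtain the following.

\medskip\noindent\textbf{Corollary.}
\emph{Fix $w$, $d$, $f\in(0,\frac12)$, $n\ge1$ and $\epsilon>0$. There are $t_*$ and $L$ such that, for all sufficiently small $\eta$, Eq.~\eqref{gpe} has a solution whose transversely integrated minority fraction is everywhere within $\epsilon$ of $f$ at $t=\pm t_*$, and has a maximum within $\epsilon$ of $f_{\max}$ at $t=0$.}
\medskip

In particular, however dilute the minority, an arbitrarily weak seed can make it almost fill a cross section of the waveguide and then disperse again.

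\paragraph*{\bf Further characterization of the waveforms.}
For $n=1$, the wave of Theorem~1(iii) is the phase matrix of Eq.~\eqref{loc} applied to $(P_1,P_2)^T/\sqrt{|P_1|^2+|P_2|^2}$. With $X=Bx$ and $\tau=B^2t$,
\begin{equation}
\begin{aligned}
P_1&=\cos\alpha\,\big[2c-1+4c^2(X^2+\tau^2)+4ic(1-c)\tau\big],\\
P_2&=\sin\alpha\,\big[2c+1-4c^2(X^2+\tau^2)+4ic(1+c)\tau\big].
\end{aligned}
\label{ps}
\end{equation}
Its spin vector is a first-order magnetic rogue wave (cf.\ Ref.~\cite{Li}). As $\alpha\to0$, the ratio $P_2/P_1$ reduces to the scalar PS. At $t=0$ the minority component has two nodes with $\pi$ phase jumps, located at $x=\pm\sqrt{2c+1}/(2cB)$. For $f=0.15$ this gives $\pm3.10$, whereas the scalar PS on the same background gives $\pm\sqrt{3/(4f)}=\pm2.24$. Equation~\eqref{ps} thus predicts a lower and wider peak, with no adjustable parameter.

The balanced mixture studied in Ref.~\cite{Mossman} is special, because there $B=\frac12$. Equation~\eqref{lax} with $q=q_0$ and $\kappa=\frac12$ then has the solution $v=e^{it\sigma_3/8}(x+1+it/2,\ x-1+it/2)^T$. By Sec.~\ref{s:map} of the SM, it too yields an exact 1D solution in the potential~\eqref{pot}, with
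\begin{equation}
|\psi_2|^2=\frac12-\frac{x}{1+x^2+t^2/4}.
\end{equation}
This rogue wave is antisymmetric. At $t=0$ each component fills the system at one of the points $x=\pm1$.

\paragraph*{\bf Conclusions.}
We have constructed rogue waves of every order in repulsive binary mixtures, determined their height at finite imbalance, and proved that they persist in the free 3D mean-field dynamics. Equations~\eqref{law} and \eqref{ps} could be tested by varying the transferred fraction in uniform gases such as those of Ref.~\cite{Brochier}.

The results have limits. Theorem~2 is asymptotic and its constants have not been evaluated. It omits axial trapping and atom loss, so it does not give an error bar for the experiment of Ref.~\cite{RR}. We also do not claim that a Gaussian well seeds precisely these waves, and the bound~\eqref{law} refers to the family~\eqref{wave}. Natural next steps are to include the axial trap and to treat the three-component mixtures of Ref.~\cite{Bougas}.

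\clearpage
\begin{center}\large\bf Supplemental Material\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Exact rogue waves within a 1D mean-field description}

For $v\in\mathbb C^2$ we write $v^\perp=(-v_2^*,v_1^*)^T$. We use the standard Darboux transformation~\cite{Matveev,Guo} in the following form. If $q_{k-1}$ solves the NLS equation, so does $q_k$ in Eq.~\eqref{dt}. For every $\kappa$, the matrix $\kappa-BN_k$ maps solutions of Eq.~\eqref{lax} for $q_{k-1}$ to solutions for $q_k$.

A nonzero solution of Eq.~\eqref{lax} vanishes nowhere, so each $N_k$ is smooth. It is Hermitian with eigenvalues $\pm1$, and $1-2BN_k$ is invertible because $2B<1$. The seed $e^{c(2x+it)/4}e^{iB^2t\sigma_3/2}e(\alpha)$ solves Eq.~\eqref{lax} for $q_0$ at $\kappa=\frac12$. Hence $v$ in Eq.~\eqref{wave} is a nonvanishing solution for $q_n$ at $\kappa=\frac12$.

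\subsection{From the Lax pair to the mixture}\label{s:map}

Let $v$ be any nonzero solution of Eq.~\eqref{lax} with $\kappa=\frac12$, and put $Y=(v_1,v_2^*)^T$. Writing out the components gives
\begin{equation}
Y_x=\kappa\sigma_3Y+qY^\perp,\qquad
iY_t+\tfrac12Y_{xx}=-\kappa\sigma_3Y_x+\big(\tfrac12\kappa^2-|q|^2\big)Y .
\label{Y}
\end{equation}
Let $\chi=Y/|Y|$ and $S_3=\chi^\dagger\sigma_3\chi$. The first equation yields
\begin{equation}
|Y|_x=\kappa S_3|Y|,\qquad \chi^\dagger\chi_x=0,\qquad q\chi^\perp=\chi_x-\kappa(\sigma_3-S_3)\chi .
\end{equation}
Thus the total current vanishes, and $|q|^2=|\chi_x|^2-\kappa\,\partial_xS_3+\kappa^2(1-S_3^2)$. The second equation in~\eqref{Y} becomes
\begin{equation}
i\chi_t+\tfrac12\chi_{xx}+\kappa^2S_3\sigma_3\chi
=-\kappa(\sigma_3+S_3)\chi_x+\Big[\tfrac12\kappa^2(1-S_3^2)-|q|^2-\tfrac12\kappa\,\partial_xS_3-i\frac{|Y|_t}{|Y|}\Big]\chi .
\end{equation}
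Since $\chi_x\parallel\chi^\perp$ and $\chi^{\perp\dagger}\sigma_3\chi^\perp=-S_3$, the vector $(\sigma_3+S_3)\chi_x$ is parallel to $\chi$. The right-hand side is therefore $W\chi$ for a scalar $W$.

Projecting the left-hand side on $\chi$ shows that $W$ is real, because $\mathrm{Re}\,\chi^\dagger\chi_t=0$ and $\chi^\dagger\chi_{xx}=-|\chi_x|^2$. Projecting the right-hand side and using $2\,\mathrm{Re}\,\chi^\dagger\sigma_3\chi_x=\partial_xS_3$ gives
\begin{equation}
W=\tfrac12\kappa^2(1-S_3^2)-|q|^2-\kappa\,\partial_xS_3=-|\chi_x|^2-\tfrac18(1-S_3^2).
\end{equation}
Hence $\psi=e^{-idt\sigma_3/4}\chi$ satisfies $i\psi_t=-\frac12\psi_{xx}+W\psi+\frac14(d-S_3)\sigma_3\psi$. This is the 1D form of Eq.~\eqref{scaled} with $\rho=1$ and the added potential $V=W-dS_3/4$, which proves Theorem~1(i).

\subsection{Localization in space and time}\label{s:loc}

Define
\begin{equation}
\tilde N_k=e^{-iB^2t\sigma_3/2}N_ke^{iB^2t\sigma_3/2},\qquad
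T_k(\kappa)=(\kappa-B\tilde N_k)\cdots(\kappa-B\tilde N_1),\qquad
U=\begin{pmatrix}\kappa&-B\\ B&-\kappa\end{pmatrix},
\end{equation}
together with $Z=x+i\kappa t$ and $\gamma^2=\kappa^2-B^2$. Then $U^2=\gamma^2$ and $\det T_k=\gamma^{2k}$. Let $T_k^0$ be the value of $T_k$ at $x=t=0$.

As in Ref.~\cite{Bilman}, we normalize the fundamental matrix of Eq.~\eqref{lax} for $q_k$ to the identity at the origin, which makes it entire in $\kappa$. Write it as $e^{iB^2t\sigma_3/2}\Phi_k$. Then $\Phi_0=e^{ZU}$, and the Darboux property gives $\Phi_kT_k^0=T_ke^{ZU}$, that is,
\begin{equation}
\gamma^{2k}\,\Phi_k=T_k\,e^{ZU}\,\mathrm{adj}\,T_k^0 .
\label{fund}
\end{equation}
Differentiating $k$ times at $\kappa=B$ determines $u_{k+1}=e^{iB^2t\sigma_3/2}\Phi_k(B)a_{k+1}$. The Taylor coefficients of $e^{ZU}$ at $\kappa=B$ are polynomials in $(x,t)$. By induction, all $\tilde N_k$ are rational, and so are the densities.

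We now find the limit of $T=T_n$ as $r\to\infty$, by a degree count similar to that of Ref.~\cite{Ohta}.

\emph{Step 1: a vector annihilated by $T$.}
The matrix $T_n^0(B)$ is a nonzero multiple of the product of the projectors onto $a_n^\perp,\dots,a_1^\perp$. By the hypothesis on the $a_k$ it has rank one, with kernel spanned by $a_1$. Hence one column $h(\kappa)$ of $\mathrm{adj}\,T_n^0$ is a nonzero multiple of $a_1$ at $\kappa=B$.

Expand $h=h_+e_++h_-e_-$ with $e_\pm=(1,\pm1)^T$. Since $a_0^\dagger a_1\neq0$, we have $h_-(B)\ne0$, and we may divide by $h_-$ to make $h_-\equiv1$ near $B$. By Eq.~\eqref{fund}, the vector $p=e^{ZU}h$ satisfies $Tp=O(\gamma^{2n})$ as $\kappa\to B$. Its components along $e_\pm$ are
\begin{equation}
p_+=(\kappa+B)\frac{\sinh\gamma Z}{\gamma}+h_+\cosh\gamma Z,\qquad
p_-=\cosh\gamma Z+h_+(\kappa-B)\frac{\sinh\gamma Z}{\gamma}.
\end{equation}
Use $\gamma^2$ as the local coordinate at $\kappa=B$, and put $Z_0=x+iBt$. Up to polynomials of lower degree in $(x,t)$, the coefficient of $\gamma^{2j}$ is $2BZ_0^{2j+1}/(2j+1)!$ in $p_+$ and $Z_0^{2j}/(2j)!$ in $p_-$.

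\emph{Step 2: the annihilated subspace at large $r$.}
Vector power series modulo $\gamma^{2n}$ form a space of dimension $2n$, with basis
\begin{equation}
b_{2l}=2B\gamma^{2(n-1-l)}e_+,\qquad b_{2l+1}=\gamma^{2(n-1-l)}e_-,\qquad l=0,\dots,n-1 .
\end{equation}
In this space, $T$ annihilates the $n$ vectors $\gamma^{2(n-1-j)}p$ with $j=0,\dots,n-1$. Their coordinates form the $2n\times n$ matrix
\begin{equation}
\Lambda_{\nu j}=\frac{Z_0^{2j+1-\nu}}{(2j+1-\nu)!}+\text{terms of lower degree},
\end{equation}
with $\Lambda_{\nu j}=0$ for $\nu>2j+1$.

The minor with rows $\nu_1,\dots,\nu_n$ has degree at most $n^2-\sum_l\nu_l$. For the rows $0,\dots,n-1$, its leading part is the Wronskian of the monomials $Z_0^{2j+1}/(2j+1)!$, a nonzero multiple of $Z_0^{n(n+1)/2}$. Every other minor has lower degree, and $|Z_0|$ is comparable to $r$. By Cramer's rule, for large $r$ the matrix $T$ annihilates
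\begin{equation}
b_\nu+\sum_{\nu'\ge n}\varepsilon_{\nu'\nu}\,b_{\nu'},\qquad \nu=0,\dots,n-1,
\label{cond}
\end{equation}
where the $\varepsilon_{\nu'\nu}$ are ratios of minors whose derivatives of order $l\ge0$ are $O(r^{-1-l})$.

\emph{Step 3: recovering $T$.}
For every vector $b$ one has $(\tilde N_kb)^\perp=-\tilde N_kb^\perp$. Hence $T(-\kappa)b^\perp=(-1)^n[T(\kappa)b]^\perp$ for real $\kappa$, and each condition~\eqref{cond} at $B$ has a mirror image at $-B$. Together they form a linear system for the coefficients of the monic matrix polynomial $T$, depending smoothly on $\varepsilon$.

At $\varepsilon=0$, the system says that $Te_+$ vanishes to order $\lceil n/2\rceil$ at $B$ and to order $\lfloor n/2\rfloor$ at $-B$. For $Te_-$ the two orders are exchanged. The unique solution is
\begin{equation}
T_\infty=(\kappa-B\sigma_1)^{\lceil n/2\rceil}(\kappa+B\sigma_1)^{\lfloor n/2\rfloor}.
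\end{equation}
The system thus contains a square subsystem that is invertible near $\varepsilon=0$. Since $T$ solves it, $T-T_\infty$ is a smooth function of $\varepsilon$ vanishing at $\varepsilon=0$.

Finally, $(1\mp2B\sigma_1)e(\pm\alpha)=c\,e(\mp\alpha)$, so $T_\infty(\frac12)e(\alpha)$ is a positive multiple of $e((-1)^n\alpha)$. Substitution in Eq.~\eqref{wave} proves Theorem~1(ii).

\subsection{Addition of mixing angles}

Each $N_k$ is unitary. Therefore $(1-2BN_k)b$ lies at distance $|b|\sin2\alpha$ from $b$, and the angle between these vectors in $\mathbb C^2=\mathbb R^4$ is at most $2\alpha$. The mixing angle $\arctan|b_2/b_1|\in[0,\pi/2]$ is the angular distance of $b$ from the plane $b_2=0$. It starts at $\alpha$ and, by the triangle inequality, grows by at most $2\alpha$ per factor. This proves $|\psi_2^{(n)}|^2\le f_{\max}$.

Now take $a_k=e(2k\alpha-\pi/4)$, for which $a_{k-1}^\dagger a_k=c\ne0$. At the origin, $N_k$ is the reflection $e(\beta)\mapsto e(4k\alpha-\pi/2-\beta)$. For $\beta=(2k-1)\alpha$ this gives
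\begin{equation}
(1-2BN_k)e(\beta)=e(\beta)-\sin2\alpha\;e(\beta+2\alpha-\pi/2)=c\;e(\beta+2\alpha).
\end{equation}
Hence $\psi^{(n)}(0,0)=e((2n+1)\alpha)$, which attains the bound if $(2n+1)\alpha\le\pi/2$.

Otherwise, note that at $t=0$ all $q_k$, $u_k$ and $N_k$ are real, by induction. Each factor then turns a real vector by a signed angle in $[-2\alpha,2\alpha]$ that is continuous in $x$. Adding these angles to $\alpha$ gives a continuous $\beta(x)$ with $\psi^{(n)}(x,0)=e(\beta(x))$ and $\beta(0)=(2n+1)\alpha$. Section~\ref{s:loc}, applied to each partial product, gives $\beta(\pm\infty)=(-1)^n\alpha$. Thus $\beta$ crosses $\pi/2$ on both sides of the origin, which completes Theorem~1(iii).

For $n=1$ one has $\Phi_0(B)a_1\propto(\xi+\frac12,\xi-\frac12)^T$ with $\xi=X+\frac12\tan2\alpha+i\tau$. Therefore
\begin{equation}
(\tilde N_1)_{11}=\frac{4\,\mathrm{Re}\,\xi}{4|\xi|^2+1},\qquad
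(\tilde N_1)_{12}=\frac{4|\xi|^2-1-4i\tau}{4|\xi|^2+1},
\end{equation}
and $c\,(4|\xi|^2+1)(1-2B\tilde N_1)e(\alpha)=(P_1,P_2^*)^T$. This is Eq.~\eqref{ps}.

\section{Persistence within the 3D mean-field description}

We use the modulated-energy method~\cite{Brenier,Lin}. The difficulty is that Eq.~\eqref{scaled} contains terms of size $1/\eta$. We avoid them by modulating the energy only with $\av\rho$ and $\av\vS$, whose balance laws contain no such terms. Below, $C$ and the constants in $O(\cdot)$ depend only on $w$, $d$ and the chosen wave. The symbol $\|\cdot\|_1$ denotes the $L^1$ norm in $x$.

\subsection{Setup and basic estimates}

The energy of Eq.~\eqref{scaled} is
\begin{equation}
E=\int\Big[\frac12|\psi_x|^2+\frac{|\nabla_\perp\psi|^2+w(\rho-1)^2}{2\eta}+w\Big(\frac d4\rho S_3-\frac18S_3^2\Big)\Big].
\end{equation}
A finite-energy solution means a weak solution in the energy space with $E(t)\le E(t_0)$, which includes all energy-conserving solutions. One exists globally for any finite-energy initial state by Galerkin approximation, since the interactions are repulsive and the energy space embeds compactly in $L^2\cap L^4$.

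Let $j=\mathrm{Im}\,\psi^\dagger\psi_x$ and $\vJ=\mathrm{Im}\,\psi^\dagger\bm\sigma\psi_x$. Testing Eq.~\eqref{scaled} with $\psi$ and $\bm\sigma\psi$, multiplied by smooth functions of $(x,t)$, gives in the sense of distributions
\begin{equation}
\av\rho_t+\av j_x=0,\qquad
\av\vS_t+\av\vJ_x=\tfrac12\av{w(S_3-d\rho)\vS}\times\ez .
\label{bal}
\end{equation}

\emph{The reference wave.}
For $\psi^{(n)}$ one has $\vJ=-\frac12\vS\times\vS_x$, and the scalar potential~\eqref{pot} drops out of Eq.~\eqref{bal}. Its spin therefore solves the LL equation. For the truncated wave, define the residual $\vR$ by
\begin{equation}
\vm_t=\tfrac12\vm\times\vH+\vR,\qquad \vH=A\vm-d\,\ez,\qquad A\vm:=\vm_{xx}+m_3\ez .
\label{LL}
\end{equation}
Then $\vR\cdot\vm=0$, and $\vR$ is supported in $L/4\le|x|\le L/3$. By Theorem~1(ii), each derivative of $\vm$ is bounded uniformly in $x$, $t$ and $L\ge L_0$.

On the support of $\vR$, $\zeta$ and its derivatives are $O(1/L)$. Expand the LL equation about the uniformly precessing background. The terms linear in $\zeta$ commute with $\vartheta$, except when a derivative falls on $\vartheta$, which gains a factor $1/L$. The remaining terms are at least quadratic in $\zeta$. The same reasoning applies to the identity $\psi^{(n)\dagger}\psi^{(n)}_x=0$. Hence, uniformly in $t$,
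\begin{equation}
|\vR|+|A\vR|+|\psi^{L\dagger}\psi^L_x|\le CL^{-2}.
\label{res}
\end{equation}

Put $D=\psi_x-\frac12(\vm_x\cdot\bm\sigma)\psi$ and $\lambda=\rho-\vS\cdot\vm\ge0$. For $\psi=\psi^L$ one has $\rho=1$, $\lambda=0$, $\nabla_\perp\psi=0$ and $D=(\psi^{L\dagger}\psi^L_x)\psi^L$. Thus $\cD\le CL^{-3}$, which is the last assertion of Theorem~2.

\emph{Transverse averages.}
The weight $w$ is bounded and $\av w=1$. The operator $-\hbar^2\nabla_\perp^2/2M+V_\perp+g\phi^2$ has discrete spectrum and the nondegenerate ground state $\phi$. Its gap gives the Poincar\'e inequality $\av{|\psi-\av\psi|^2}\le C\av{|\nabla_\perp\psi|^2}$. Since $\av{w-1}=0$, we may subtract the values of $\rho$ and $\vS$ at $\av\psi$ to obtain
\begin{equation}
|\av{(w-1)\rho}|+|\av{(w-1)\vS}|\le C\av{\rho}^{1/2}\av{|\nabla_\perp\psi|^2}^{1/2}.
\end{equation}
Also $\av\rho-1=\av{w(\rho-1)}-\av{(w-1)\rho}$. The Cauchy-Schwarz inequality and $\int\rho=L$ now give
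\begin{equation}
\|\av{(w-1)\vS}\|_1+\int w|\rho-1|+\|\av\rho-1\|_1\le C\sqrt{\eta L\cK}.
\label{e1}
\end{equation}
Since $|\vS|=\rho$, we have $|\vS-\vm|^2=(\rho-1)^2+2\lambda$, and therefore
\begin{equation}
\int w|\vS-\vm|^2\le C(\eta\cK+\cU).
\label{e2}
\end{equation}
The averaged spin error can be written as
\begin{equation}
\vs:=\av\vS-\vm=\av{w(\vS-\vm)}-\av{(w-1)\vS}.
\label{sdef}
\end{equation}
Hence $\|\vs\|_1\le C\sqrt{L\cD}$. With the abbreviation $\cG=\cD+\eta L+L^{-3}$, Eq.~\eqref{res} gives
\begin{equation}
\int|\vs|\,(|\vR|+|A\vR|)\le CL^{-3/2}\sqrt{\cD}\le C\cG .
\label{e3}
\end{equation}
The right-hand sides of Eqs.~\eqref{e1} and \eqref{e2} are $O(\cG)$ as well.

\subsection{Evolution of the spin error}

Let $\bm\Gamma=\psi^\dagger\bm\sigma D$. The Pauli algebra gives
\begin{gather}
\mathrm{Re}\,\bm\Gamma=\tfrac12(\vS_x-\rho\,\vm_x),\qquad
\mathrm{Im}\,\bm\Gamma=\vJ-\tfrac12\vm_x\times\vS,\qquad \mathrm{Im}\,\psi^\dagger D=j,\\
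\psi^\dagger(\vm\cdot\bm\sigma)\bm\sigma D=\vm\,\psi^\dagger D-i\,\vm\times\bm\Gamma .
\label{pauli}
\end{gather}
Because $|(1-\vm\cdot\bm\sigma)\psi|^2=2\lambda$, the left-hand side of Eq.~\eqref{pauli} equals $\bm\Gamma+O(\sqrt\lambda\,|D|)$. Its imaginary part yields the pointwise relation
\begin{equation}
\vJ=j\,\vm-\tfrac12\vm\times\vS_x+\tfrac12\rho\,\vm\times\vm_x+\tfrac12\vm_x\times\vS+O(\lambda+|D|^2).
\end{equation}
Averaging and using Eq.~\eqref{e1}, we obtain
\begin{equation}
\av\vJ=\av j\vm-\tfrac12\big(\vm\times\vm_x+\vm\times\vs_x+\vs\times\vm_x\big)-\mathbf Q_1,\qquad \|\mathbf Q_1\|_1\le C\cG .
\end{equation}

For the torque we expand
\begin{equation}
(S_3-d\rho)\vS=(m_3-d)\vS+(S_3-m_3)\vm-d(\rho-1)\vm+O(|\vS-\vm|^2).
\end{equation}
By Eqs.~\eqref{e1} and \eqref{e2}, the torque in Eq.~\eqref{bal} equals $\frac12[(m_3-d)(\vm+\vs)+s_3\vm]\times\ez+\mathbf Q_0$, with $\|\mathbf Q_0\|_1\le C\cG$. Subtracting Eq.~\eqref{LL} from Eq.~\eqref{bal}, we arrive at
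\begin{equation}
\vs_t+(\av j\vm)_x=\tfrac12\big(\vs\times\vH+\vm\times A\vs\big)-\vR+\mathbf Q_0+\partial_x\mathbf Q_1 .
\label{serr}
\end{equation}

We first test Eq.~\eqref{serr} with $\vm$. Since $\int\rho=L$, one has $\cU=-\int\vs\cdot\vm$. The current term vanishes because $\vm\cdot\vm_x=0$. The term $\frac12(\vs\times\vH)\cdot\vm$ cancels the term $\frac12\vs\cdot(\vm\times\vH)$ coming from $\vs\cdot\vm_t$. With Eq.~\eqref{e3},
\begin{equation}
\frac{d\cU}{dt}=-\int\vs\cdot\vR+O(\cG)=O(\cG).
\label{dU}
\end{equation}

We next test with $\vH$. The operator $A$ is symmetric and $\vH_t=A\vm_t$. The term $\frac12(\vm\times A\vs)\cdot\vH$ therefore cancels the term $\frac12A\vs\cdot(\vm\times\vH)$ coming from $\vs\cdot\vH_t$. Moreover, $|\vm|=1$ implies $\vm\cdot\vH_x=\Pi_x$, where $\Pi=\frac12m_3^2-\frac32|\vm_x|^2$. Using Eq.~\eqref{e3} again,
\begin{equation}
\frac{d}{dt}\int\vs\cdot\vH=\int j\,\Pi_x-\int\vR\cdot\vH+O(\cG).
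\label{dH}
\end{equation}
By Eqs.~\eqref{bal} and \eqref{e1}, the current term is a time derivative up to an admissible error,
\begin{equation}
\int j\,\Pi_x=\frac{d}{dt}\int(\rho-1)\Pi+O(\cG).
\label{dPi}
\end{equation}

\subsection{The modulated energy}

Let $E_0=\int(\frac18|\vm_x|^2+\frac d4m_3-\frac18m_3^2)$. Equation~\eqref{LL} gives $dE_0/dt=-\frac14\int\vR\cdot\vH$. Define
\begin{equation}
\cF=E-E_0+\frac14\int\vs\cdot\vH-\frac14\int(\rho-1)\Pi .
\end{equation}
When Eqs.~\eqref{dH} and \eqref{dPi} are inserted, the terms in $\vR\cdot\vH$ and in $j$ cancel. Since $E(t)\le E(t_0)$,
\begin{equation}
\cF(t)\le\cF(t_0)+C\int_{t_0}^t\cG\,dt' .
\label{dF}
\end{equation}

To compare $\cF$ with $\cK$, we use $|D|^2=|\psi_x|^2-\frac12\vm_x\cdot\vS_x+\frac14\rho|\vm_x|^2$ and integrate by parts once. The result is the identity
\begin{equation}
\cF-\cK=\int\Big[-(\rho-1)\Big(\frac{|\vm_x|^2}{8}+\frac\Pi4\Big)+\frac d4w(\rho-1)S_3+\frac14(w-1)(d-m_3)S_3-\frac w8(S_3-m_3)^2\Big].
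\end{equation}
Equations~\eqref{e1} and \eqref{e2}, together with $|S_3|\le1+|\rho-1|$, bound its right-hand side by $C(\sqrt{\eta L\cK}+\eta\cK+\cU)$. For small $\eta_0$ it follows that
\begin{equation}
\tfrac12\cK-C(\cU+\eta L)\le\cF\le C\cG .
\label{coer}
\end{equation}
Combining Eqs.~\eqref{dU}, \eqref{dF} and \eqref{coer} gives $\cG(t)\le C\cG(t_0)+C\int_{t_0}^t\cG\,dt'$. Gr\"onwall's inequality then proves Eq.~\eqref{main}.

\subsection{Uniform control of the integrated profiles}

The definition of $D$ and $\vm\cdot\vm_x=0$ give
\begin{equation}
\vs_x=2\,\mathrm{Re}\av{\bm\Gamma}+(\av\rho-1)\vm_x,\qquad
\av\rho_x=2\,\mathrm{Re}\av{\psi^\dagger D}+\vm_x\cdot\vs .
\label{grad}
\end{equation}
Suppose that $\cD\le1$, recall that $\eta L\le1$, and let $I$ be any interval of unit length. By Eqs.~\eqref{e1}--\eqref{sdef}, the $L^1(I)$ norms of $\av\rho-1$ and $\vs$ are at most $C\sqrt\cD$. In particular, $\int_I\av\rho\,dx\le C$.

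Equation~\eqref{grad} and the Cauchy-Schwarz inequality then bound the $L^1(I)$ norms of $\vs_x$ and $\av\rho_x$ by $C\sqrt\cD$. On $I$, the supremum of a function is at most the sum of its $L^1$ norm and that of its derivative. This proves Eq.~\eqref{sup} and completes the proof of Theorem~2.

\end{document}
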